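\documentclass[12pt]{article}
\usepackage{a4wide,amsthm,amsfonts,amssymb,amsmath,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand\LL{{\cal L}}
\newcommand\RR{{\mathbb R}}
\newcommand\ZZ{{\mathbb Z}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\sz}{sz}

\begin{document}
\title{The number of $k$-decks of words, permutations, tournaments and graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The $k$-deck of a word is the multiset of its subsequences of length $k$.
Nilforoushan and Parvaresh showed that the words of length $n$ over a fixed alphabet have $O(n^E)$ distinct $k$-decks,
where $E+1$ is the total length of the Lyndon words of length at most $k$, and
they conjectured that this exponent is tight.
We prove the conjecture and determine the number of $k$-decks asymptotically, with a power-saving error term.
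The leading constant is a normalized volume of the feasible region of subsequence densities.
The same formula holds for permutations, tournaments and graphs.
In all four settings, we also show that
the numbers of copies of Lyndon substructures can be prescribed exactly and independently,
provided that the corresponding densities are feasible and not too close to the boundary.
The proof is a discrete version of the blow-up argument that
Garbe, Kr\'al', Malekshahian and Penaguiao used to find the dimension of the feasible region of pattern densities.
\end{abstract}

\section{Introduction}
\label{sec:intro}

How much of a large object is captured by the statistics of its small parts
is a question shared by extremal combinatorics, reconstruction theory and coding theory.
For a word, these statistics form its \emph{$k$-deck}, the multiset of all its subsequences of length $k$.
Decks of words go back to Kalashnik~\cite{Kal73},
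who asked how large $k$ must be for the $k$-deck to determine every word of length $n$; see~\cite{KraR97,DudS03}.
When $k$ is fixed, the information carried by the deck is measured by
the number $D_{q,k}(n)$ of distinct $k$-decks of words of length $n$ over an alphabet with $q$ letters,
also known as the number of $k$-binomial equivalence classes.
In this paper, we find the asymptotics of this number for all $q$ and $k$, and
we solve the same problem for permutations, tournaments and graphs.

Rigo and Salimov~\cite{RigS15} showed that $D_{2,2}(n)=(n^3+5n+6)/6$, and
Lejeune, Rigo and Rosenfeld~\cite{LejRR20} showed that $D_{q,2}(n)=\Theta(n^{q^2-1})$.
For general $k$, Chrisnata et al.~\cite{ChrKKVYY23} proved that
$D_{2,k}(n)$ is $\Omega(n^k)$ and $O(n^{(k-1)2^{k-1}+1})$.
The upper bound was recently improved using Lyndon words.
Let $\ell_q(j)$ be the number of Lyndon words of length $j$ over $q$ letters, and set
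\[E_{q,k}=\sum_{j=1}^k j\,\ell_q(j)-1.\]
For example, $E_{2,k}$ is equal to $3$, $9$, $21$ and $51$ for $k=2,3,4,5$.

\begin{theorem}[Nilforoushan and Parvaresh~\cite{NilP26}]
\label{thm:known}
For all fixed $q,k\ge 2$, it holds that $D_{q,k}(n)=O(n^{E_{q,k}})$.
\end{theorem}

\noindent Nilforoushan and Parvaresh gave matching lower bounds for $k=2$ and for $(q,k)=(2,3)$, and
they conjectured that the exponent is correct for all $q$ and $k$.
We prove the conjecture in a stronger form.

\begin{theorem}
\label{thm:words}
For all $q,k\ge 2$, there exists $c_{q,k}>0$ such that
\[D_{q,k}(n)=\left(c_{q,k}+O\bigl(n^{-1/(2k)}\bigr)\right)n^{E_{q,k}}.\]
\end{theorem}

To identify the constant, we pass to a more general setting.
Fix one of the following classes:
words over an alphabet with $q\ge 2$ letters, permutations, tournaments, or graphs.
We refer to its members as \emph{structures}.
Also fix $k\ge 2$, with $k\ge 3$ in the case of tournaments.
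Let $N(S,X)$ be the number of sets of elements of a structure $X$ that induce a structure $S$, and
let $d(S,X)=N(S,X)/\binom{|X|}{|S|}$ be the \emph{density} of $S$ in $X$.
The $k$-deck of $X$ is given by the numbers $N(S,X)$ with $|S|=k$, and
$D(n)$ denotes the number of distinct $k$-decks of structures of size $n$.

A structure is \emph{Lyndon} if its indecomposable blocks form a Lyndon word (see Subsection~\ref{subsec:lyndon});
for graphs, this just means being connected.
Let $\LL$ be the set of Lyndon structures of size at most $k$, and
let $\LL^-$ be obtained from $\LL$ by removing one structure of size one.
We write $d(X)$ for the vector $(d(L,X))_{L\in\LL^-}$.
The \emph{feasible region} $F\subseteq[0,1]^{\LL^-}$
consists of the limits of all convergent sequences $d(X_i)$ with $|X_i|\to\infty$.
This region has non-empty interior
by a theorem of Erd\H os, Lov\'asz and Spencer~\cite{ErdLS79} for graphs,
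of Garbe, Kr\'al', Malekshahian and Penaguiao~\cite{GarKMP23} for permutations, and
of Kr\'al', Lamaison, Prorok and Shu~\cite{KraLPS23} for tournaments;
feasible regions for binary words are studied by Kenyon~\cite{Ken26}.
Such results control $N(L,X)$ only up to an error $o(n^{|L|})$,
whereas counting decks requires control of its exact value.
Our main results are the following two theorems.

\begin{theorem}
\label{thm:count}
In each of the four classes, the Lebesgue measure $\vol(F)$ is positive and
\[D(n)=\left(\vol(F)+O\bigl(n^{-1/(2k)}\bigr)\right)\prod_{L\in\LL^-}\binom{n}{|L|}.\]
\end{theorem}

\begin{theorem}
\label{thm:exact}
In each of the four classes, there exists $C>0$ such that
the following holds for every $n\ge k$ and every $z\in\ZZ^{\LL^-}$.
If $F$ contains the ball of radius $Cn^{-1/(2k)}$ centered at $\bigl(z_L/\binom{n}{|L|}\bigr)_{L\in\LL^-}$,
then there is a structure $X$ of size $n$ such that $N(L,X)=z_L$ for every $L\in\LL^-$.
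\end{theorem}

Theorem~\ref{thm:words} is the case of words in Theorem~\ref{thm:count},
with $c_{q,k}=\vol(F)/\prod_{j\le k}(j!)^{\ell_q(j)}$.
For instance, if $q=k=2$, then $F=\{(x,y):0\le y\le 2x(1-x)\}$ has area $1/3$,
which gives $c_{2,2}=1/6$ in agreement with~\cite{RigS15}.
Similarly, the numbers of $3$-decks and $4$-decks are asymptotic to constant multiples
of $n^{14}$ and $n^{82}$ for permutations, and of $n^8$ and $n^{32}$ for graphs.
We do not have a closed formula for $\vol(F)$ in general, and
we do not claim that the exponent $1/(2k)$ is optimal.

Our starting point is the argument of Garbe et al.~\cite{GarKMP23}.
They blow up the sum of all Lyndon permutations and
show that a Jacobian determinant is non-zero
by looking at the monomial that uses every part of the blow-up exactly once.
This monomial is controlled by first counting blocks and then comparing words lexicographically.
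We use the same monomials and the same order,
but we isolate the monomials by finite differences in a nilpotent group.
For each Lyndon structure $L$ of size $m$, this yields two structures of size $O(t_1+\cdots+t_m)$ that
agree in all counts preceding that of $L$ and differ by exactly $t_1\cdots t_m$ in the count of $L$.
Binary expansions then take the place of the Inverse Function Theorem, and
produce an absorber in the spirit of R\"odl, Ruci\'nski and Szemer\'edi~\cite{RodRS06}.

Two other lines of work are close to ours.
For words, our group is the free nilpotent group
(the link to decks appears in~\cite{LejRR20} for $k=2$), and
$E_{q,k}+1$ is its degree of growth by the Bass--Guivarc'h formula~\cite{Bas72,Gui73}.
Hence, the exponent in Theorem~\ref{thm:words} is the one suggested by
Grigorchuk's work on the growth of cancellative semigroups~\cite{Gri88}, and
the asymptotic formula is a counterpart, for positive words,
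of the theorems of Pansu~\cite{Pan83} and of Breuillard and Le Donne~\cite{BreL13} on symmetric generating sets.
The other three classes do not form finitely generated monoids, and we use none of these results.
For graphs, the local limit theorem of Sah, Sawhney and Zhu~\cite{SahSZ24}
realizes exact subgraph counts that are close to those typical for a random graph,
while Theorem~\ref{thm:exact} covers the whole interior of the feasible region.

\section{Preliminaries}
\label{sec:prelim}

The class of structures and the integer $k$ remain fixed for the rest of the paper.
All constants, including those hidden in the $O$-notation, depend only on them.
Distances in $\RR^{\LL^-}$ are measured in the maximum norm.

\subsection{Sums and blow-ups}

The \emph{elements} of a word or a permutation are its positions, and
the elements of a tournament or a graph are its vertices;
the \emph{size} $|X|$ is the number of elements of $X$.
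A set of elements \emph{induces} a subsequence, a pattern, a subtournament or an induced subgraph, respectively.
Isomorphic structures are identified, and the empty structure is allowed.
If $|S|\le k\le |X|$, then double counting gives
\[\binom{|X|-|S|}{k-|S|}N(S,X)=\sum_{|T|=k}N(S,T)N(T,X).\]
So, for structures of a given size, the $k$-deck determines $N(S,X)$ for all $S$ of size at most $k$.

The \emph{sum} $X\oplus Y$ is the concatenation of words,
the direct sum of permutations (the entries of $Y$ are placed after and above those of $X$),
the union of tournaments with all remaining arcs directed from $X$ to $Y$, or
the disjoint union of graphs.
A non-empty structure is \emph{indecomposable} if it is not a sum of two non-empty structures.
Each structure is a sum of indecomposable ones, called its \emph{blocks}.
This expression is unique, except that the blocks of a graph can be reordered.
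A set of elements that induces an indecomposable structure always lies within a single block.

Let $X$ be a structure with elements numbered $1,\ldots,m$, and
let $t=(t_1,\ldots,t_m)$ be a vector of non-negative integers.
The \emph{blow-up} $X[t]$ arises by replacing the $i$-th element with a part of size $t_i$,
namely a run of equal letters, an increasing run of consecutive values, a transitive tournament, or an independent set.
Elements of different parts are related in the same way as the elements of $X$ that they replace.
A set with $s_i$ elements in the $i$-th part for each $i$ induces $X[s]$, and so
\begin{equation}
N(S,X[t])=\sum_{s:\,X[s]=S}\ \prod_{i=1}^m\binom{t_i}{s_i}.
\label{eq:blowup}
\end{equation}
In particular, $N(S,X[t])$ is a polynomial in $t$ of degree at most $|S|$.

\subsection{Lyndon words and Lyndon structures}
\label{subsec:lyndon}

A non-empty word over a linearly ordered alphabet is \emph{Lyndon}
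if it is lexicographically smaller than each of its non-empty proper suffixes.
We need two classical facts, which originate in~\cite{CheFL58,Rad79};
also see~\cite[Theorems 5.1 and 6.1]{Reu93}.

\begin{proposition}
\label{prop:shuffle}
Each word $w$ is a concatenation of a unique lexicographically non-increasing sequence of Lyndon words.
Among all words obtained by interleaving these Lyndon words, $w$ is lexicographically largest.
\end{proposition}

\begin{proposition}
\label{prop:bracket}
Let $w$ be a Lyndon word of length at least two, and
write $w=uv$ where $v$ is the longest proper suffix of $w$ that is Lyndon.
Then $u$ is Lyndon.
Moreover, if non-commutative polynomials are defined recursively by
$\langle a\rangle=a$ for letters $a$ and $\langle w\rangle=\langle u\rangle\langle v\rangle-\langle v\rangle\langle u\rangle$,
then $\langle w\rangle-w$ is an integer combination of rearrangements of $w$ that are lexicographically larger than $w$.
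\end{proposition}

Fix any linear order on the indecomposable structures.
The \emph{block word} of a structure is the sequence of its blocks,
where the blocks of a graph are listed in non-increasing order.
A structure is \emph{Lyndon} if its block word is Lyndon.
A non-increasing word of length at least two is never Lyndon,
so the Lyndon graphs are indeed the connected ones.
Following~\cite{GarKMP23},
we order structures first by size, then by the number of blocks, and then lexicographically by their block words.
This linear order is denoted by $\prec$.

The next lemma is essentially known:
see~\cite{CheFL58} for words, \cite{Var14} for permutations, \cite{Whi32} for graphs, and
\cite{KraLPS23} for its density version for tournaments.
We give a proof along the lines of~\cite{GarKMP23} since we need the bound on the weights.
The \emph{weight} of a monomial $x_{L_1}\cdots x_{L_r}$ is $|L_1|+\cdots+|L_r|$.

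\begin{lemma}
\label{lm:poly}
For every structure $S$ with $1\le |S|\le k$,
there is a polynomial $p_S$ in variables $x_L$, $L\in\LL$, such that
$N(S,X)=p_S\bigl((N(L,X))_{L\in\LL}\bigr)$ for every structure $X$.
The polynomial has no constant term, and all its monomials have weight at most $|S|$.
\end{lemma}

\begin{proof}
We use induction along $\prec$.
Write $S=L_1\oplus\cdots\oplus L_r$ according to the factorization of its block word from Proposition~\ref{prop:shuffle}.
For a structure $T$, let $c_T$ be the number of tuples $(J_1,\ldots,J_r)$ of sets that
cover the elements of $T$ and such that $J_i$ induces $L_i$ for each $i$.
Grouping tuples of subsets of $X$ by their union, we get
\begin{equation}
N(L_1,X)\cdots N(L_r,X)=\sum_T c_T\,N(T,X).
\label{eq:cover}
\end{equation}
Clearly, $c_S>0$.
We claim that every $T\ne S$ with $c_T>0$ satisfies $T\prec S$.
We have $|T|\le|S|$, and we may assume that equality holds, so the sets $J_i$ are disjoint.
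Each block of the copy of $L_i$ on $J_i$ lies within a block of $T$.
Hence, either $T$ has fewer blocks than $S$, and we are done, or
the blocks of $T$ are exactly the blocks of these copies.
For graphs, the latter would mean that $T=S$.
In the other classes, it means that the block word of $T$ is an interleaving of those of $L_1,\ldots,L_r$, and
so $T\prec S$ by Proposition~\ref{prop:shuffle}.

We now obtain $p_S$ by solving \eqref{eq:cover} for $N(S,X)$ and applying induction.
Taking $X$ to be empty shows that the constant term is zero.
\end{proof}

\subsection{The feasible region}

The set $F$ is non-empty and compact.
For $\eta\ge 0$, let $F^\eta$ be the set of points of $\RR^{\LL^-}$ at distance at most $\eta$ from $F$.
The following standard estimates compare $F$ with the structures of a given size.

\begin{lemma}
\label{lm:approx}
Let $n\ge k$.
Every structure $X$ of size $n$ satisfies $d(X)\in F^{k^2/n}$.
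Conversely, every $x\in F$ is at distance $O(n^{-1/2})$ from $d(X)$ for some structure $X$ of size $n$.
\end{lemma}

\begin{proof}
A random set of at most $k$ elements of $X[t,\ldots,t]$ has two elements in the same part with probability at most $k^2/n$.
If it does not, it induces the same structure as a uniformly random subset of $X$ of the same size.
So $d(X[t,\ldots,t])$ is within $k^2/n$ of $d(X)$, and
the first claim follows by taking a limit point as $t\to\infty$.

For the second claim, choose $Y$ with $|Y|\ge n$ such that $d(Y)$ is within $1/n$ of $x$.
Sample $n$ elements of $Y$ without replacement, and let $X$ be the structure that they induce.
The density $d(L,X)$ is an average of indicator variables indexed by the $|L|$-subsets of $\{1,\ldots,n\}$,
each with mean $d(L,Y)$.
The proportion of pairs of index sets that intersect is at most $k^2/n$.
Two disjoint index sets yield two independent random subsets of $Y$ conditioned on being disjoint,
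so the covariance of their indicators is at most $k^2/|Y|$.
Hence, the expectation of $\sum_{L\in\LL^-}(d(L,X)-d(L,Y))^2$ is $O(1/n)$, and some outcome $X$ is as required.
\end{proof}

\subsection{Counting series}
\label{subsec:series}

Consider the real algebra whose basis is formed by the structures of size at most $k$,
where the product of $S$ and $T$ is $S\oplus T$ if $|S|+|T|\le k$ and zero otherwise.
Its unit $1$ is the empty structure.
For an element $g$ of the algebra,
we write $g_S$ for its coefficient at $S$,
$g^{(m)}$ for $\sum_{|S|=m}g_S\,S$, and
$\|g\|$ for $\sum_S|g_S|$.
The \emph{counting series} of a structure $X$ is
\[\Phi(X)=\sum_{|S|\le k}N(S,X)\,S;\]
for words, this is the truncated Magnus expansion.
A set of elements of $X\oplus Y$ induces the sum of the structures that it induces in $X$ and in $Y$, and so
$\Phi(X\oplus Y)=\Phi(X)\Phi(Y)$.
For $n\ge k$, the number $D(n)$ is the number of distinct series $\Phi(X)$ with $|X|=n$.

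For $1\le m\le k+1$, let $U_m$ be the set of all $g$ such that $g-1$ involves only structures of size at least $m$.
The set $U_1$ is a group, $U_{k+1}=\{1\}$, and
\begin{equation}
g^a=\sum_{i=0}^k\binom{a}{i}(g-1)^i\qquad\mbox{for all $g\in U_1$ and $a\in\ZZ$.}
\label{eq:power}
\end{equation}
The following properties are obtained by expanding the products;
for the last one, note that $ghg^{-1}h^{-1}=1+(gh-hg)g^{-1}h^{-1}$.
\begin{itemize}
\item[(U1)] If $S$ is indecomposable, then $g\mapsto g_S$ is a homomorphism from $U_1$ to $(\RR,+)$.
\item[(U2)] $U_m$ is a normal subgroup of $U_1$.
On $U_m$, the map $g\mapsto g^{(m)}$ takes products to sums and is invariant under conjugation by elements of $U_1$.
\item[(U3)] If $g\in U_a$, $h\in U_b$ and $a+b\le k$,
then $ghg^{-1}h^{-1}\in U_{a+b}$ and $(ghg^{-1}h^{-1})^{(a+b)}=g^{(a)}h^{(b)}-h^{(b)}g^{(a)}$.
\end{itemize}

The \emph{radius} of $g\in U_1$ is $\rho(g)=\max_{1\le m\le k}\|g^{(m)}\|^{1/m}$. It satisfies
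\begin{equation}
\rho(gh)\le\rho(g)+\rho(h),\qquad \rho(g^{-1})\le 2\rho(g),\qquad \rho(\Phi(X))\le |X|.
\label{eq:radius}
\end{equation}
Indeed, $\|(gh)^{(m)}\|\le\sum_{i=0}^m\rho(g)^i\rho(h)^{m-i}$,
the element $(g^{-1})^{(m)}$ is a signed sum of the $2^{m-1}$ products $g^{(i_1)}\cdots g^{(i_r)}$ with positive $i_1,\ldots,i_r$ summing to $m$, and
$\|\Phi(X)^{(m)}\|=\binom{|X|}{m}$.

Let $\Gamma$ be the subgroup of $U_1$ generated by all counting series.
By \eqref{eq:power}, its elements have integer coefficients.
The \emph{size} of $\gamma\in\Gamma$ is $\sz(\gamma)=\sum_{|S|=1}\gamma_S$;
it is additive under products, and $\sz(\Phi(X))=|X|$.
If $\sz(\gamma)=n\ge k$, we set $d(\gamma)=\bigl(\gamma_L/\binom{n}{|L|}\bigr)_{L\in\LL^-}$,
so that $d(\Phi(X))=d(X)$.

\begin{lemma}
\label{lm:group}
Every $\gamma\in\Gamma$ satisfies $\gamma_S=p_S\bigl((\gamma_L)_{L\in\LL}\bigr)$ for all $S$ with $1\le|S|\le k$.
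In particular, if $\gamma\in\Gamma\cap U_m$ and $\gamma_L=0$ for all $L\in\LL$ of size $m$, where $m\le k$,
then $\gamma\in U_{m+1}$.
\end{lemma}

\begin{proof}
By \eqref{eq:power}, the coefficients of $\Phi(X_1)^{a_1}\cdots\Phi(X_r)^{a_r}$ are polynomials in $a_1,\ldots,a_r$.
If all $a_i$ are non-negative integers, then this product is a counting series and the identity holds by Lemma~\ref{lm:poly}.
Being a polynomial identity in $a_1,\ldots,a_r$, it holds for all integers.
The second claim follows as $p_S$ has no constant term and involves only variables $x_L$ with $|L|\le|S|$.
\end{proof}

\begin{lemma}
\label{lm:close}
Let $\beta,\gamma\in\Gamma$ have the same size $n\ge k$.
Suppose that $d(\beta)$ and $d(\gamma)$ lie in $[-1,2]^{\LL^-}$, and let $\delta$ be their distance.
Then $\rho(\beta)$ and $\rho(\gamma)$ are $O(n)$, and
$\rho(\beta^{-1}\gamma)$ and $\rho(\gamma\beta^{-1})$ are $O(\delta^{1/k}n)$.
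\end{lemma}

\begin{proof}
For $L\in\LL^-$, the coefficients $\beta_L$ and $\gamma_L$ are $O(n^{|L|})$ and differ by $O(\delta n^{|L|})$.
This is also true for the structure in $\LL\setminus\LL^-$ since the coefficients at structures of size one sum to $n$.
By Lemma~\ref{lm:group} and the bound on the weights in Lemma~\ref{lm:poly},
the same estimates hold with any structure $S$ of size at most $k$ in place of $L$.
This gives the first claim, and also $\rho(\beta^{-1})=O(n)$ by \eqref{eq:radius}.
Since $\beta^{-1}\gamma=1+\beta^{-1}(\gamma-\beta)$,
we get $\|(\beta^{-1}\gamma)^{(m)}\|=O(\delta n^m)$ for $1\le m\le k$, and likewise for $\gamma\beta^{-1}$.
Finally, $\delta\le 3$ implies that $\delta^{1/m}=O(\delta^{1/k})$.
\end{proof}

\section{Lower bound}
\label{sec:lower}

This section contains the construction of structures with prescribed counts.
The first lemma is the discrete analogue of the Jacobian computation in~\cite{GarKMP23}.
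A \emph{family} in variables $t=(t_1,\ldots,t_m)$ is a fixed finite sum of blow-ups of fixed structures
in which the size of each part is one of the variables or zero.
The variables range over non-negative integers.
Note that every family $X$ satisfies $|X(t)|=O(\max_i t_i)$.

\begin{lemma}
\label{lm:switch}
For every $L\in\LL$ of size $m$, there exist families $P_L$ and $Q_L$ in $m$ variables such that
the element $g_L(t)=\Phi(P_L(t))\Phi(Q_L(t))^{-1}$ satisfies
\[g_L(t)\in U_m\qquad\mbox{and}\qquad g_L(t)^{(m)}=t_1\cdots t_m\,\zeta_L\]
for all $t$, where $\zeta_L-L$ is a fixed integer combination of structures $T\succ L$ of size $m$.
\end{lemma}

\noindent For example, if $L$ is the permutation $21$,
we can take $P_L=21[t_1,t_2]$ and let $Q_L$ be the increasing permutation of size $t_1+t_2$;
then $\zeta_L=21-12$.

\begin{proof}
Let $H$ be the set of all maps $t\mapsto\Phi(X(t))$ where $X$ is a family in $m$ variables.
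It is a monoid under pointwise multiplication; let $G$ be the group that it generates.
The group $G$ is closed under substituting zero for a variable.
By \eqref{eq:blowup} and \eqref{eq:power},
the coefficient at $S$ of any member of $G$ is a polynomial in $t$ of degree at most $|S|$.

We first show that $G=HH^{-1}$,
using the identities of Mal'cev~\cite{Mal53} and of Neumann and Taylor~\cite{NeuT63}.
Given $x_0,y_0\in H$, define $x_{i+1}=x_iy_i$ and $y_{i+1}=y_ix_i$.
Since
\[x_{i+1}-y_{i+1}=(x_i-y_i)(y_i-1)-(y_i-1)(x_i-y_i),\]
the difference $x_i-y_i$ involves only structures of size greater than $i$, and so $x_k=y_k$.
We have $x_k=x_0u$ and $y_k=y_0v$ for some $u,v\in H$, and therefore $y_0^{-1}x_0=vu^{-1}$.
It follows that $HH^{-1}$ is closed under products, and thus it is equal to $G$.
Hence, it is enough to find $g_L$ in $G$.

We do so by induction on the number of blocks of $L$.
Let $\langle L\rangle$ be the polynomial assigned in Proposition~\ref{prop:bracket} to the block word of $L$.
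We will ensure that $\zeta_L-\langle L\rangle$ involves only structures with more blocks than $L$.
By Proposition~\ref{prop:bracket}, this implies that $\zeta_L-L$ involves only structures $T\succ L$.
The coefficients of $\zeta_L$ are integers because $g_L(1,\ldots,1)\in\Gamma$.

Suppose that $L$ is indecomposable. Set $f_0(t)=\Phi(L[t])$ and, for $i=1,\ldots,m$,
\[f_i(t)=f_{i-1}(t)\,f_{i-1}(t_1,\ldots,t_{i-1},0,t_{i+1},\ldots,t_m)^{-1}.\]
By induction on $i$, we have $f_i(t)=1$ whenever one of $t_1,\ldots,t_i$ is zero.
Let $g_L=f_m$.
The coefficient of $g_L$ at a non-empty structure $S$
is then a polynomial of degree at most $|S|$ that is divisible by $t_1\cdots t_m$.
So it is zero if $|S|<m$, and it is a constant multiple of $t_1\cdots t_m$ if $|S|=m$.
This defines $\zeta_L$.
If $S$ is indecomposable of size $m$, then evaluating at $t=(1,\ldots,1)$ and using (U1) gives
\[(\zeta_L)_S=\sum_{s\in\{0,1\}^m}(-1)^{m-s_1-\cdots-s_m}N(S,L[s])=N(S,L).\]
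This is one if $S=L$ and zero otherwise.
Hence, $\zeta_L-L$ involves only structures with at least two blocks.

Suppose next that $L$ has at least two blocks, which does not happen for graphs.
Let $L=A\oplus B$ be the factorization from Proposition~\ref{prop:bracket}, and let $a=|A|$.
We set $g_L=ghg^{-1}h^{-1}$ for $g=g_A(t_1,\ldots,t_a)$ and $h=g_B(t_{a+1},\ldots,t_m)$.
By (U3), $g_L$ has the required form with $\zeta_L=\zeta_A\zeta_B-\zeta_B\zeta_A$.
By induction, $\zeta_L$ differs from $\langle A\rangle\langle B\rangle-\langle B\rangle\langle A\rangle=\langle L\rangle$
only in structures with more blocks than $L$.
\end{proof}

A first consequence is that the Lyndon counts are subject to no divisibility conditions.
For words, this is due to Chen, Fox and Lyndon~\cite{CheFL58}.

\begin{lemma}
\label{lm:lattice}
For every $n\in\ZZ$ and $z\in\ZZ^{\LL^-}$,
there is a unique element $\gamma(n,z)\in\Gamma$ of size $n$ whose coefficient at each $L\in\LL^-$ is $z_L$.
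\end{lemma}

\begin{proof}
The conditions prescribe an integer coefficient for each $L\in\LL$, so uniqueness follows from Lemma~\ref{lm:group}.
Multiplying by $g_L(1,\ldots,1)^a$ adds $a$ to the coefficient at $L$ and
preserves the coefficients at all structures $S\prec L$.
We can therefore start with $1$ and set the coefficients one at a time in the order $\prec$.
\end{proof}

The next lemma is the core of the paper.
It provides a single structure of size $O(R)$ that absorbs every element of $\Gamma$ of radius at most $R$.

\begin{lemma}
\label{lm:absorb}
There exists $C_0\ge 1$ such that for every real $R\ge 1$,
there is a structure $W$ with $|W|\le C_0R$ and the following property:
$\gamma\,\Phi(W)$ is the counting series of a structure for every $\gamma\in\Gamma$ with $\rho(\gamma)\le R$.
\end{lemma}

\begin{proof}
We prove the statement restricted to $\gamma\in\Gamma\cap U_m$ by downward induction on $m$;
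the lemma is the case $m=1$.
For $m=k+1$, we take $W$ to be empty.

Let $m\le k$, and let $\LL_m$ be the set of Lyndon structures of size $m$.
If $\gamma\in\Gamma\cap U_m$ has radius at most $R$,
then its coefficients at the members of $\LL_m$ are integers of absolute value at most $R^m$.
The matrix $((\zeta_L)_K)_{L,K\in\LL_m}$ is an integer triangular matrix with ones on the diagonal.
So there are integers $a_L$, $L\in\LL_m$, such that
\begin{equation}
\sum_{L\in\LL_m}a_L(\zeta_L)_K=\gamma_K\qquad\mbox{for every $K\in\LL_m$,}
\label{eq:solve}
\end{equation}
and $|a_L|\le cR^m$ for a constant $c\ge 1$.
Let $h$ be the smallest integer with $2^h>cR^m$. Each $a_L$ can be written as
\[a_L=\sum_{j=0}^{h-1}\varepsilon_{L,j}2^j-\varepsilon_{L,h}2^h\qquad\mbox{with }\varepsilon_{L,j}\in\{0,1\}.\]

For $0\le j\le h$, fix a vector $\tau_j$ with $m$ entries,
each equal to $2^{\lfloor j/m\rfloor}$ or $2^{\lceil j/m\rceil}$, whose product is $2^j$.
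Define
\[V=\bigoplus_{L\in\LL_m}\Bigl(Q_L(\tau_0)\oplus\cdots\oplus Q_L(\tau_{h-1})\oplus P_L(\tau_h)\Bigr).\]
The structure $V$ does not depend on $\gamma$.
Let $V'$ be obtained from $V$ by exchanging $P_L$ and $Q_L$ in each summand with $\varepsilon_{L,j}=1$.
Both $V$ and $V'$ have size $O\bigl(\sum_{j\le h}2^{j/m}\bigr)=O(2^{h/m})$,
which is at most $c'R$ for a constant $c'$.

For any structures $A$, $B$, $P$ and $Q$, it holds that
\[\Phi(A\oplus P\oplus B)=\Phi(A)\bigl(\Phi(P)\Phi(Q)^{-1}\bigr)\Phi(A)^{-1}\cdot\Phi(A\oplus Q\oplus B).\]
Hence, each exchange multiplies the counting series from the left
by a conjugate of $g_L(\tau_j)$ if $j<h$, and by a conjugate of $g_L(\tau_h)^{-1}$ if $j=h$.
By (U2) and Lemma~\ref{lm:switch},
the element $\beta=\Phi(V')\Phi(V)^{-1}$ lies in $U_m$ and $\beta^{(m)}=\sum_{L\in\LL_m}a_L\zeta_L$.
It follows from \eqref{eq:solve} and Lemma~\ref{lm:group} that $\beta^{-1}\gamma\in U_{m+1}$.
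Consequently, its conjugate
\[\gamma'=\Phi(V)^{-1}\beta^{-1}\gamma\,\Phi(V)=\Phi(V')^{-1}\gamma\,\Phi(V)\]
lies in $\Gamma\cap U_{m+1}$, and $\rho(\gamma')\le(3c'+1)R$ by \eqref{eq:radius}.

Let $W_0$ be the structure given by induction for $m+1$ and the radius $(3c'+1)R$, and set $W=V\oplus W_0$.
Then $W$ does not depend on $\gamma$, its size is $O(R)$, and
$\gamma\,\Phi(W)=\Phi(V')\cdot\gamma'\,\Phi(W_0)$ is a product of two counting series, and so a counting series.
\end{proof}

We next show that an element with nearly feasible densities is a counting series up to an error of small radius.

\begin{lemma}
\label{lm:near}
There exists $C_1\ge 1$ such that the following holds for all $n\ge k$ and $n^{-1/2}\le\eta\le 1$.
If $\gamma\in\Gamma$ has size $n$ and $d(\gamma)\in F^\eta$,
then $\gamma=\Phi(X)\gamma'$ for a structure $X$ and an element $\gamma'\in\Gamma$ with $\rho(\gamma')\le C_1\eta^{1/k}n$.
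\end{lemma}

\begin{proof}
By Lemma~\ref{lm:approx}, there is a structure $X$ of size $n$ such that $d(X)$ is at distance $O(\eta)$ from $d(\gamma)$.
Apply Lemma~\ref{lm:close} with $\beta=\Phi(X)$.
\end{proof}

Theorem~\ref{thm:exact} follows by setting aside an absorber, approximating what remains, and absorbing the error.

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Since $F$ lies in the unit cube, the hypothesis forces $n$ to be large when $C$ is large.
Let $\gamma=\gamma(n,z)$ and $R=C_1n^{1-1/(2k)}$, and let $W$ be the structure from Lemma~\ref{lm:absorb}.
We may assume that $n\ge 2k$ and $|W|\le n/2$.

The element $\beta=\gamma\,\Phi(W)^{-1}$ has size $n'=n-|W|$.
We have $\rho(\gamma)=O(n)$ by Lemma~\ref{lm:close} and $\rho(\Phi(W)^{-1})\le 2|W|$ by \eqref{eq:radius}.
Since $\beta-\gamma=\gamma\,(\Phi(W)^{-1}-1)$, we obtain $\beta_L=\gamma_L+O(Rn^{|L|-1})$ for every $L\in\LL^-$.
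Moreover, $\binom{n'}{|L|}=(1-O(R/n))\binom{n}{|L|}$.
So the distance between $d(\beta)$ and $d(\gamma)$ is $O(R/n)=O(n^{-1/(2k)})$, and
$d(\beta)\in F$ if $C$ is large enough.

Lemma~\ref{lm:near} with $\eta=(n')^{-1/2}$ yields $\beta=\Phi(X)\gamma'$ with $\rho(\gamma')\le R$.
By the choice of $W$, there is a structure $W'$ with $\gamma'\,\Phi(W)=\Phi(W')$.
We conclude that $\gamma=\beta\,\Phi(W)=\Phi(X\oplus W')$, and so $X\oplus W'$ has size $n$ and the prescribed counts.
\end{proof}

We remark that Lemma~\ref{lm:absorb} also shows that $F$ has non-empty interior in all four classes.
Indeed, adding a summand to the right of $W$ preserves its property,
so we may assume that $n=|W|=\lceil C_0R\rceil$.
By Lemma~\ref{lm:close}, there is a constant $\varepsilon>0$ such that
$\rho(\gamma(n,z)\Phi(W)^{-1})\le R$ whenever $d(\gamma(n,z))$ is within $\varepsilon$ of $d(W)$, and
then $\gamma(n,z)$ is a counting series.
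Hence, $F$ contains the ball of radius $\varepsilon$ around any limit point of $d(W)$ as $R\to\infty$.

We finish the section with the lower bound on the number of decks. Let
\[M(n)=\prod_{L\in\LL^-}\binom{n}{|L|}\qquad\mbox{and}\qquad E=\sum_{L\in\LL^-}|L|,\]
so that $M$ is a polynomial of degree $E$.
For $n>k$, the \emph{cell} of $z\in\ZZ^{\LL^-}$ is the box
\[\prod_{L\in\LL^-}\left[z_L\Big/\binom{n}{|L|},\ (z_L+1)\Big/\binom{n}{|L|}\right).\]
The cells partition $\RR^{\LL^-}$.
Each of them has volume $1/M(n)$ and diameter at most $1/n$, and
the cell of $z$ contains $d(\gamma(n,z))$.

\begin{lemma}
\label{lm:lower}
Let $C_2=C_0C_1$. For all $n>k$ and $n^{-1/2}\le\eta\le 1$, and every integer $n'\ge n+C_2\eta^{1/k}n$,
\[D(n')\ge\vol\bigl(F^{\eta-1/n}\bigr)M(n).\]
\end{lemma}

\begin{proof}
At least $\vol(F^{\eta-1/n})M(n)$ vectors $z$ have a cell that meets $F^{\eta-1/n}$, and
each of them satisfies $d(\gamma(n,z))\in F^\eta$.
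Let $W$ be the structure from Lemma~\ref{lm:absorb} for $R=C_1\eta^{1/k}n$,
extended by a summand on the right so that $|W|=n'-n$.
By Lemmas~\ref{lm:near} and~\ref{lm:absorb},
$\gamma(n,z)\Phi(W)$ is the counting series of a structure of size $n'$ for each such $z$.
These series are pairwise distinct because $\Gamma$ is a group.
\end{proof}

\section{Upper bound}
\label{sec:upper}

Let $n>k$.
By Lemma~\ref{lm:poly}, the $k$-deck of a structure $X$ of size $n$ is determined by the vector $(N(L,X))_{L\in\LL^-}$.
By Lemma~\ref{lm:approx}, the cell of this vector is contained in $F^{(k^2+1)/n}$. Therefore,
\begin{equation}
D(n)\le\vol\bigl(F^{(k^2+1)/n}\bigr)M(n).
\label{eq:upper}
\end{equation}
It remains to bound the volume of a neighborhood of $F$.
No regularity of the boundary of $F$ is needed for this,
since the bound follows by comparing \eqref{eq:upper} with Lemma~\ref{lm:lower}.

\begin{lemma}
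\label{lm:volume}
It holds that $\vol(F)>0$ and that $\vol(F^\eta)=\vol(F)+O(\eta^{1/k})$ for $0<\eta\le 1/2$.
\end{lemma}

\begin{proof}
As $F$ is compact, $\vol(F^\eta)$ tends to $\vol(F)$ when $\eta\to 0$.
So \eqref{eq:upper} implies that $D(n)\le(\vol(F)+o(1))M(n)$.
Now fix $\eta\in(0,1/2]$, and set $\lambda=1+C_2(2\eta)^{1/k}$.
For large $n$, Lemma~\ref{lm:lower} applied with $2\eta$ gives
\[\vol(F^\eta)M(n)\le D(\lceil\lambda n\rceil)\le(\vol(F)+o(1))M(\lceil\lambda n\rceil).\]
Dividing by $M(n)$ and letting $n\to\infty$, we obtain $\vol(F^\eta)\le\lambda^E\vol(F)$.
Both claims follow, the first one because $F^\eta$ contains a ball.
\end{proof}

We can now match the two bounds.

\begin{proof}[Proof of Theorem~\ref{thm:count}]
We may assume that $n$ is large.
By Lemma~\ref{lm:volume}, $\vol(F)$ is positive and \eqref{eq:upper} yields
\[D(n)\le\left(\vol(F)+O\bigl(n^{-1/k}\bigr)\right)M(n).\]
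For the opposite inequality, let $n_0=n-\lceil C_2n^{1-1/(2k)}\rceil$ and $\eta=n_0^{-1/2}$.
Then $n\ge n_0+C_2\eta^{1/k}n_0$, and Lemma~\ref{lm:lower} gives
\[D(n)\ge\vol(F)M(n_0)=\left(\vol(F)-O\bigl(n^{-1/(2k)}\bigr)\right)M(n).\]
This proves Theorem~\ref{thm:count}, and with it Theorem~\ref{thm:words}.
\end{proof}

\end{document}
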